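\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\fre}{{\mathfrak e}}
\newcommand{\ess}{{\mathrm{ess}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ima}{Im}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[A Scalar Proof of the Periodic Killip--Simon Theorem]
{A Scalar Proof of the Killip--Simon Theorem for Periodic Jacobi Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Damanik--Killip--Simon theorem, which
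describes the spectral measures of Jacobi matrices that approach a periodic isospectral
torus in the $\ell^2$ sense. Jensen's inequality, applied to a single orthonormal
polynomial, takes the place of the matrix-valued sum rule.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is the relation between a probability measure $d\eta$ on $\bbR$, with bounded
and infinite support, and the coefficients in the recursion
\begin{equation}\label{1.1}
xp_n(x)=a_{n+1}p_{n+1}(x)+b_{n+1}p_n(x)+a_np_{n-1}(x)
\end{equation}
for its orthonormal polynomials. The bounded sequences $a_n>0$ and $b_n\in\bbR$, $n\geq1$,
define a Jacobi matrix $J$, with $J_{nn}=b_n$ and $J_{n,n+1}=J_{n+1,n}=a_n$, and $d\eta$ is
the spectral measure of $J$ for the vector $\delta_1$. We write $\eta'$ for the density of
its absolutely continuous part.

Killip and Simon \cite{KS} found all $d\eta$ for which $\sum(a_n-1)^2+b_n^2<\infty$. Damanik,
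Killip, and Simon \cite{DKS} did the same for a periodic background, and it is their
theorem that we will reprove.

Fix a two-sided Jacobi matrix $J_0$ of period $p$, and let $\fre=\sigma(J_0)$. One says that
all gaps are open if $\fre$ has $p$ components. The isospectral torus, $\calT$, consists of
the two-sided $p$-periodic Jacobi matrices with spectrum $\fre$. If $K$ has parameters
$\{a'_n,b'_n\}$, set
\begin{equation}\label{1.2}
d_m(J,K)=\sum_{k=0}^\infty e^{-k}\bigl(\abs{a_{m+k}-a'_{m+k}}+\abs{b_{m+k}-b'_{m+k}}\bigr),
\end{equation}
and let $d_m(J,\calT)=\inf_{K\in\calT}d_m(J,K)$.

\begin{theorem}[{\cite[Theorem~1.4]{DKS}}]\label{T1.1}
Suppose that all gaps of $J_0$ are open. A Jacobi matrix $J$ obeys
\begin{equation}\label{1.3}
\sum_{m=1}^\infty d_m(J,\calT)^2<\infty
\end{equation}
if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $\sigma_\ess(J)=\fre$.
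\item[(ii)] The eigenvalues $E_j$ of $J$ outside $\fre$ obey $\sum_j\dist(E_j,\fre)^{3/2}<\infty$.
\item[(iii)] $\displaystyle\int_\fre\log\eta'(x)\,\dist(x,\bbR\setminus\fre)^{1/2}\,dx>-\infty$.
\end{enumerate}
\end{theorem}

\begin{remarks}
1. The case $p=1$ is the Killip--Simon theorem. It is proved here along with the rest.

2. The paper \cite{DKS} also has periodic versions of the Denisov--Rakhmanov and Szeg\H{o}
theorems and of Nevai's conjecture. These have since been treated by scalar methods on all
finite gap sets \cite{Rem,CSZ,FS}, and we do not return to them.
\end{remarks}

Let us recall what has been available for Theorem~\ref{T1.1}.

\smallskip
\noindent(1) {\it Block Jacobi matrices} \cite{DKS,SimonBook}. Let $\Delta$ be the discriminant
of $J_0$. One regards $\Delta(J)$ as a block Jacobi matrix, proves a sum rule for matrix-valued
measures by factoring matrix Herglotz functions, and translates both sides back to $J$. The
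translation of the coefficient side uses the independence of the Toda flows. The matrix sum
rule has other proofs, by large deviations \cite{GNR1} and by a different boundary
analysis of the Weyl function \cite{Mis}.

\smallskip
\noindent(2) {\it GMP matrices} \cite{Yud}. Yuditskii extended the theorem to every finite gap
set. His proof takes the matrix sum rule as an input.

\smallskip
\noindent(3) {\it Scalar sum rules} \cite{NPVY,GNR2}. Nazarov, Peherstorfer, Volberg, and
Yuditskii proved sum rules with polynomial weights on one interval, using Szeg\H{o}
asymptotics and the Denisov--Rakhmanov theorem. Gamboa, Nagel, and Rouault used two large
deviation principles to characterize conditions like (i)--(iii), on several intervals, by
traces of truncations of $J$. Their criterion is not phrased in terms of the torus.

\smallskip
We use none of these results. Our starting point is that, for any probability measure
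$d\nu=w\,dx$ with bounded density and compact support, Jensen's inequality gives
\begin{equation}\label{1.4}
0=\log\int p_N^2\,d\eta\ \geq\ 2\int\log\abs{p_N}\,d\nu-\int\log\frac{w}{\eta'}\,d\nu.
\end{equation}
The zeros of $p_N$ are the eigenvalues of an $N\times N$ matrix, so $\int\log\abs{p_N}\,d\nu$
is a finite trace. For the right choice of $\nu$, this trace is a sum of positive terms in
the Jacobi parameters, minus an eigenvalue sum, plus a boundary term. In this way
\eqref{1.4} gives the half of the sum rule that is usually the hard one. The other half
says that \eqref{1.4} loses only a bounded amount as $N\to\infty$, and this too can be seen
from the $N\times N$ matrix. No matrix-valued measures, Blaschke products, Hardy spaces, or
step-by-step sum rules appear. The Toda flows are replaced by a count of linear equations.

Several ingredients have a history. On the unit circle, the argument \eqref{1.4} is
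Szeg\H{o}'s \cite{Sz}; see \cite[Section~2]{SimonOPUC}, where it is contrasted with the hard
half of \cite{KS}. Alpan \cite{Alp} has a bound of this kind for equilibrium measures of
general sets. Our $\nu$ is known from random matrix theory \cite[Section~3.3]{Pas}.
Semicontinuity of the entropy is the method of \cite{KS}. The finiteness criterion
contained in Theorem~\ref{T3.1} is, in essence, a case of \cite[Theorem~3.1]{GNR2}. The
grouping of terms in \eqref{5.2} occurs for Chebyshev polynomials in the appendix of
\cite{NPVY}. The use of the magic formula, and the comparison of $J$ with its local
periodizations, come from \cite{DKS}. What we add is the elementary proof of
Theorem~\ref{T3.1} and the resulting direct route to Theorem~\ref{T1.1}. The price is that
we obtain the sum rule only up to a bounded error, which is all that Theorem~\ref{T1.1}
requires.

Section~\ref{s2} lists the textbook facts that we assume. Section~\ref{s3} proves the sum
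rule, Section~\ref{s4} estimates the distance from a periodic matrix to $\calT$, and
Section~\ref{s5} combines the two.

\section{Background and Notation}\label{s2}

The facts in this section can be found in \cite{SimonBook,Teschl}. Throughout, $C$ denotes
a finite constant that may depend on $J$ and $J_0$ but not on the indices $n$ and $N$. We
write $u\asymp v$ if $cv\leq u\leq c^{-1}v$ for some constant $c>0$.

\subsection{Truncations}
Let $J_{[N]}$ be the top left $N\times N$ corner of $J$, and let $P_N(x)=\det(x-J_{[N]})$,
with $P_0=1$. Then
\begin{equation}\label{2.1}
p_N=\frac{P_N}{a_1\cdots a_N},\qquad P_N=(x-b_N)P_{N-1}-a_{N-1}^2P_{N-2}.
\end{equation}
The zeros $x_1<\dots<x_N$ of $P_N$ are simple and lie in $[-\|J\|,\|J\|]$. Each interval
$(x_j,x_{j+1})$ contains a point of $\sigma(J)$. The polynomials $P_N$ and $P_{N-1}$ have no
common zero, and
\begin{equation}\label{2.2}
r_N(x):=\frac{P_{N-1}(x)}{P_N(x)}=\sum_{j=1}^N\frac{\gamma_j}{x-x_j},\qquad\gamma_j>0.
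\end{equation}

\subsection{Discriminants}
We identify a two-sided $p$-periodic Jacobi matrix $K$ with the point $(a_n,b_n)_{n=1}^p$ of
$\calP=(0,\infty)^p\times\bbR^p$. If $Ku=xu$, the matrix
\[
\Lambda_n(x)=\frac1{a_n}\begin{pmatrix}x-b_n&-1\\a_n^2&0\end{pmatrix},\qquad\det\Lambda_n=1,
\]
takes $(u_n,a_{n-1}u_{n-1})$ to $(u_{n+1},a_nu_n)$. Let $T_K=\Lambda_p\cdots\Lambda_1$,
$A=a_1\cdots a_p$, and $B=b_1+\dots+b_p$. The discriminant of $K$ is
\begin{equation}\label{2.3}
\Delta_K(x)=\tr T_K(x)=A^{-1}(x^p-Bx^{p-1}+\cdots).
\end{equation}
One has $\sigma(K)=\Delta_K^{-1}([-2,2])$. This set is a union of $p$ closed intervals with
disjoint interiors, the bands, and $\Delta_K$ maps each band monotonically onto $[-2,2]$. On
$\sigma(K)$, the derivative $\Delta_K'$ vanishes only where two bands touch.

\subsection{The Torus}
Write $\Delta=\Delta_{J_0}$. Multiplying $J$ and $J_0$ by the same positive number does not
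affect Theorem~\ref{T1.1}, so from now on we suppose that $\Delta$ is monic:
\[
\Delta(x)=x^p-B_0x^{p-1}+\cdots.
\]
Because all gaps are open,
\begin{equation}\label{2.4}
\Delta'(x)\neq0\qquad\text{for all }x\in\fre.
\end{equation}
If $K\in\calT$, then $\Delta_K$ and $\Delta$ agree at the $2p$ band edges, and so everywhere.
Thus $\calT=\{K\in\calP:\Delta_K=\Delta\}$. On this set $a_1\cdots a_p=1$, and all parameters
are bounded by $\|K\|=\max_\fre\abs x$. Hence $\calT$ is a compact subset of $\calP$.

\section{A Sum Rule for Finite Truncations}\label{s3}

Define a probability measure on $\fre$ by
\begin{equation}\label{3.1}
d\nu=w(x)\,dx,\qquad w(x)=\frac1{2\pi p}\,\abs{\Delta'(x)}\sqrt{4-\Delta(x)^2}.
\end{equation}
Let $f(s)=\frac12\int_2^{\abs s}\sqrt{t^2-4}\,dt$ for $\abs s>2$ and $f(s)=0$ otherwise, and
put $F=f\circ\Delta$. This function is continuous, zero on $\fre$, and positive off $\fre$.
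The two sides of the sum rule are
\begin{align}
Q(J)&=\frac p2\,H(\eta)+\tr F(J),\qquad H(\eta)=\int\log\frac w{\eta'}\,d\nu,\label{3.2}\\
L_N&=\frac14\tr\Delta(J_{[N]})^2-\frac N2-p\sum_{n=1}^N\log a_n.\label{3.3}
\end{align}
Both $H(\eta)$ and $\tr F(J)$ lie in $[0,\infty]$, the former by Jensen's inequality. If
$\tr F(J)<\infty$, then $F(J)$ is compact, so $\sigma_\ess(J)\subset\fre$. Whenever
$\sigma_\ess(J)\subset\fre$, we have $\tr F(J)=\sum_jF(E_j)$.

This section is devoted to the following result.

\begin{theorem}\label{T3.1}
For every Jacobi matrix $J$,
\[
\sup_NL_N-C\ \leq\ Q(J)\ \leq\ \liminf_{N\to\infty}L_N+C.
\]
In particular, $Q(J)<\infty$ if and only if $\sup_NL_N<\infty$.
\end{theorem}

We split $L_N$ into two terms and compare each with the corresponding term of $Q(J)$.

\begin{lemma}\label{L3.2}
We have $L_N=p\int\log\abs{p_N}\,d\nu+\tr F(J_{[N]})$.
\end{lemma}

\begin{proof}
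The semicircle law, $d\rho(y)=(2\pi)^{-1}\sqrt{4-y^2}\,dy$, has the well-known potential
\[
\int_{-2}^2\log\abs{s-y}\,d\rho(y)=\frac{s^2}4-\frac12-f(s),\qquad s\in\bbR.
\]
For $y\in(-2,2)$, the equation $\Delta(t)=y$ has one root $t_j(y)$ in each band, and
$\prod_j(x-t_j(y))=\Delta(x)-y$. Substituting $y=\Delta(t)$ on each band therefore gives
\[
p\int\log\abs{x-t}\,d\nu(t)=\int\log\abs{\Delta(x)-y}\,d\rho(y)
=\frac{\Delta(x)^2}4-\frac12-F(x).
\]
Sum this over the eigenvalues $x$ of $J_{[N]}$ and use \eqref{2.1}.
\end{proof}

\begin{lemma}\label{L3.3}
We have $\sup_N\tr F(J_{[N]})-C\leq\tr F(J)\leq\liminf_N\tr F(J_{[N]})$.
\end{lemma}

\begin{proof}
For the first inequality, we may suppose that $\tr F(J)<\infty$. Cut
$[-\|J\|,\|J\|]\setminus\fre$ into finitely many disjoint intervals on which $F$ is monotone.
Let $x_i<\dots<x_k$ be the zeros of $P_N$ in one of them, and suppose, say, that $F$ is
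increasing there. Each $(x_j,x_{j+1})$, $i\leq j<k$, contains an eigenvalue of $J$, at which
$F$ is at least $F(x_j)$. These eigenvalues are distinct. So in each interval only one zero
is left unmatched, and it contributes at most $\max_{\abs x\leq\|J\|}F(x)$.

For the second inequality, fix $n$. Then $F(J_{[N]})_{nn}\to F(J)_{nn}$, since this holds for
polynomials in place of $F$ and $\|J_{[N]}\|\leq\|J\|$. Now sum over $n$ and apply Fatou's lemma.
\end{proof}

\begin{lemma}\label{L3.4}
We have
\[
\sup_N\,2\!\int\log\abs{p_N}\,d\nu\ \leq\ H(\eta)\ \leq\
\liminf_{N\to\infty}\,2\!\int\log\abs{p_N}\,d\nu+C.
\]
\end{lemma}

\begin{proof}
The first inequality is \eqref{1.4}: one has $1=\int p_N^2\,d\eta\geq\int p_N^2(\eta'/w)\,d\nu$,
and Jensen's inequality applies to the last integral. For the second, we use the measures
\begin{equation}\label{3.4}
d\eta_N(x)=\frac{dx}{\pi\bigl(a_N^2p_N(x)^2+p_{N-1}(x)^2\bigr)}
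=\frac{dx}{\pi a_N^2\,p_N(x)^2\bigl(1+r_N(x)^2\bigr)}.
\end{equation}
The three steps below are classical, and we include their proofs.

\smallskip
\noindent{\it Step 1: $\eta_N\to\eta$ weakly} (Carmona's formula \cite{Car,SimonExp}).
Let $\Pi$ be the projection onto $\delta_N$, and let $R(z)=(J_{[N]}-i\Pi-z)^{-1}$. The poles
of $R$ are zeros of $P_N+iP_{N-1}=P_N(1+ir_N)$. By \eqref{2.2}, there are none with
$\Ima z\geq0$. For real $x$ we have $R-R^*=2iR^*\Pi R$, so by Cramer's rule,
\[
\Ima R_{11}(x)=\abs{R_{N1}(x)}^2=\frac{(a_1\cdots a_{N-1})^2}{P_N(x)^2+P_{N-1}(x)^2}
=\pi\eta_N'(x).
\]
Since $R_{11}$ is rational and $R_{11}(z)\sim-1/z$ at infinity, it follows that $\eta_N$ is a
probability measure and $R_{11}(z)=\int(x-z)^{-1}d\eta_N(x)$ for $\Ima z>0$. For
$\abs z>\|J\|+1$, the Neumann series shows that $R_{11}(z)$ converges to
$\int(x-z)^{-1}d\eta(x)$ as $N\to\infty$. A measure is determined by this transform on any
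open subset of the upper half-plane, so $\eta_N\to\eta$.

\smallskip
\noindent{\it Step 2: $H(\eta)\leq2+\liminf H(\eta_N)$.}
Divide each band into $k$ equal closed intervals $I$, and let $g_k=\eta(I)/\nu(I)$ on the
interior of $I$. By Jensen's inequality on each $I$,
\[
H(\eta_N)\geq-\sum_I\nu(I)\log\frac{\eta_N(I)}{\nu(I)}.
\]
Step~1 gives $\limsup\eta_N(I)\leq\eta(I)$, so $\liminf H(\eta_N)\geq-\int\log g_k\,d\nu$.
Moreover, $\int g_k\,d\nu\leq2$, and $g_k\to\eta'/w$ almost everywhere by Lebesgue's
differentiation theorem. Fatou's lemma, applied to $g_k-\log g_k\geq0$, now gives the claim.

\smallskip
\noindent{\it Step 3: $\int_\bbR\log(1+r_N^2)\,dx=2\pi$.}
Let $t>0$. By \eqref{2.2}, the set $\{r_N>t\}$ is a union of disjoint intervals $(x_j,y_j)$,
where $y_1,\dots,y_N$ are the zeros of $P_N-t^{-1}P_{N-1}$. Comparing coefficients of
$x^{N-1}$ shows that $\sum(y_j-x_j)=1/t$. (This is Boole's identity \cite{Boole}.) The set
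$\{r_N<-t\}$ has the same measure, so the integral equals
\[
\int_0^\infty\frac{2t}{1+t^2}\cdot\frac2t\,dt=2\pi.
\]

\smallskip
Since $w$ and the $a_N$ are bounded above, \eqref{3.4} and Step~3 give
\[
H(\eta_N)=\int\log(\pi a_N^2w)\,d\nu+2\!\int\log\abs{p_N}\,d\nu+\int\log(1+r_N^2)\,d\nu
\leq2\!\int\log\abs{p_N}\,d\nu+C.
\]
Step~2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3.1}]
Add the inequalities of Lemma~\ref{L3.3} to $p/2$ times those of Lemma~\ref{L3.4}, and use
Lemma~\ref{L3.2}.
\end{proof}

\section{The Distance to the Isospectral Torus}\label{s4}

In this section all matrices are two-sided and $p$-periodic. Let $S$ be the shift on
$\ell^2(\bbZ)$, and let $\dist$ be the Euclidean distance in $\calP$. We will prove

\begin{theorem}\label{T4.1}
Let $\calK\subset\calP$ be compact. Uniformly in $K\in\calK$ and $n\in\bbZ$,
\[
\bigl\|(\Delta(K)-S^p-S^{-p})\delta_n\bigr\|\asymp\dist(K,\calT).
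\]
\end{theorem}

The first lemma is the easy half of the magic formula of \cite{DKS}. It goes back to
Na\u\i man \cite{Nai} and Sebbar--Falliero \cite{SF}.

\begin{lemma}\label{L4.2}
For every $K\in\calP$, we have $\Delta_K(K)=S^p+S^{-p}$.
\end{lemma}

\begin{proof}
The transfer matrix $T$ over any $p$ consecutive sites has determinant $1$ and trace
$\Delta_K(x)$, so $T+T^{-1}=\Delta_K(x)$. Hence every sequence with $Ku=xu$ obeys
$u_{n+p}+u_{n-p}=\Delta_K(x)u_n$. Thus each row of $\Delta_K(K)-S^p-S^{-p}$, which is a
finitely supported vector, annihilates all such $u$. Pick $m$ to the left of its support, and
take $u_{m-1}=0$, $u_m=1$. Then $u_{m+k}$ is a polynomial in $x$ of degree exactly $k$. These
polynomials are linearly independent, so the row is zero.
\end{proof}

The second lemma is known \cite{DKS,SimonBook}. We read it off from the Dirichlet
coordinates of van Moerbeke \cite{vM}, with no use of their symplectic properties.

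\begin{lemma}\label{L4.3}
The map $K\mapsto\Delta_K$, from $\calP$ to the polynomials of degree at most $p$, has rank
$p+1$ at every point of $\calT$.
\end{lemma}

\begin{proof}
Form $P_1,\dots,P_p$ from the parameters of $K$. Let $\mu_1<\dots<\mu_{p-1}$ be the zeros of
$P_{p-1}$, and let $\kappa_j=P_p(\mu_j)/A$. The first column of $T_K$ is
$A^{-1}(P_p,\,a_p^2P_{p-1})$, so $T_K(\mu_j)$ is triangular with determinant $1$. Therefore
\begin{equation}\label{4.1}
\Delta_K(\mu_j)=\kappa_j+\kappa_j^{-1},\qquad j=1,\dots,p-1.
\end{equation}

The $2p$ smooth functions $A,B,\mu_j,\kappa_j$ are local coordinates on $\calP$, because $K$
can be recovered from them smoothly. Indeed, the $\mu_j$ give $P_{p-1}$. Interpolation at the
$\mu_j$ gives $P_p-x^p+Bx^{p-1}$, which has degree at most $p-2$. Repeated division, as in
\eqref{2.1}, gives $b_p,a_{p-1},b_{p-1},\dots,a_1,b_1$. Finally, $A$ gives $a_p$.

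Now let $K\in\calT$, and let a dot denote the derivative along a tangent vector of $\calP$
at $K$ for which $\dot\Delta_K=0$. By \eqref{2.3} and \eqref{4.1},
\[
\dot A=0,\qquad\dot B=0,\qquad\Delta'(\mu_j)\,\dot\mu_j=(1-\kappa_j^{-2})\,\dot\kappa_j
\quad(1\leq j\leq p-1).
\]
None of these equations is trivial: if $\kappa_j^2=1$, then $\Delta(\mu_j)=\pm2$, and so
$\Delta'(\mu_j)\neq0$ by \eqref{2.4}. As they involve different variables, they are $p+1$
independent conditions. So the kernel of the differential has dimension at most $p-1$, and
the rank is $p+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.1}]
Fix a norm $\abs{\,\cdot\,}$ on the polynomials of degree at most $p$. The vectors
$\delta_n,K\delta_n,\dots,K^p\delta_n$ are linearly independent, since $K^k\delta_n$ is the first
of them with a nonzero entry at $n+k$. By compactness and periodicity,
$\|q(K)\delta_n\|\asymp\abs q$ for all such polynomials $q$, uniformly in $K\in\calK$ and $n$.
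So, by Lemma~\ref{L4.2},
\[
\bigl\|(\Delta(K)-S^p-S^{-p})\delta_n\bigr\|=\bigl\|(\Delta-\Delta_K)(K)\,\delta_n\bigr\|
\asymp\abs{\Delta-\Delta_K}.
\]
By Lemma~\ref{L4.3}, near each point of $\calT$ the coefficients of $\Delta-\Delta_K$ are part of
a coordinate system, and $\calT$ is their common zero set. Hence
$\abs{\Delta-\Delta_K}\asymp\dist(K,\calT)$ near each point of $\calT$. Off $\calT$, both
sides are continuous and positive. Compactness of $\calK$ makes the comparison uniform.
\end{proof}

\section{The Killip--Simon Theorem for Open Gaps}\label{s5}

We return to a one-sided $J$. Let $D=\Delta(J)$, and let $X$ be the matrix obtained from $D$
by subtracting $1$ from each entry $D_{nk}$ with $\abs{n-k}=p$. Since $J$ is tridiagonal,
$D_{nk}=0$ for $\abs{n-k}>p$, and the two outermost diagonals are
\begin{equation}\label{5.1}
\begin{aligned}
c_n:=D_{n,n+p}&=a_n\cdots a_{n+p-1},\\
D_{n,n+p-1}&=a_n\cdots a_{n+p-2}\,(b_n+\dots+b_{n+p-1}-B_0).
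\end{aligned}
\end{equation}
Two lemmas connect $L_N$ to \eqref{1.3} by way of $X$.

\begin{lemma}\label{L5.1}
We have $\sup_NL_N<\infty$ if and only if $X$ is Hilbert--Schmidt.
\end{lemma}

\begin{proof}
Let $G(c)=c^2-1-\log c^2$ and
\begin{equation}\label{5.2}
h_n=D_{nn}^2+2\sum_{k=1}^{p-1}D_{n,n+k}^2+2G(c_n)\geq0.
\end{equation}
The function $G$ is comparable to $(c-1)^2$ near $c=1$ and is bounded away from zero
elsewhere. So $\sum h_n<\infty$ if and only if $X$ is Hilbert--Schmidt.

The entries of $\Delta(J_{[N]})$ are uniformly bounded, and they agree with those of $D$
unless both indices exceed $N-p$. Therefore
\[
\tr\Delta(J_{[N]})^2=\sum_{n=1}^N\Bigl(D_{nn}^2+2\sum_{k=1}^pD_{n,n+k}^2\Bigr)+O(1).
\]
Also, for $N>p$,
\[
\sum_{n=1}^N\log c_n-C\ \leq\ p\sum_{n=1}^N\log a_n\ \leq\ \sum_{n=1}^{N-p}\log c_n+C.
\]
Indeed, omit the constants $C$. In each inequality, the left side minus the right side is
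then a fixed number plus at most $p^2$ terms of the form $\log a_j$, and
$\log a_j\leq\log\|J\|$. (No lower bound on the $a_j$ is needed.) Inserting these estimates in
\eqref{3.3}, we get
\[
\sum_{n=1}^{N-p}h_n-C\ \leq\ 4L_N\ \leq\ \sum_{n=1}^Nh_n+C.\qedhere
\]
\end{proof}

\begin{lemma}\label{L5.2}
The matrix $X$ is Hilbert--Schmidt if and only if \eqref{1.3} holds.
\end{lemma}

\begin{proof}
Let $\veps_n=\abs{a_{n+p}-a_n}+\abs{b_{n+p}-b_n}$. We first show that either condition implies
\begin{equation}\label{5.3}
\inf_na_n>0\qquad\text{and}\qquad\{\veps_n\}\in\ell^2.
\end{equation}
If \eqref{1.3} holds, the first assertion follows from the compactness of $\calT$ in $\calP$,
and the second from $\veps_n\leq e^pd_n(J,\calT)$. Suppose instead that $X$ is
Hilbert--Schmidt. Then $\{c_n-1\}\in\ell^2$, and since the $a_n$ are bounded, $\inf a_n>0$. The
identity $c_{n+1}-c_n=a_{n+1}\cdots a_{n+p-1}(a_{n+p}-a_n)$ gives $\{a_{n+p}-a_n\}\in\ell^2$.
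By \eqref{5.1}, $\{b_n+\dots+b_{n+p-1}-B_0\}\in\ell^2$, and taking differences gives
$\{b_{n+p}-b_n\}\in\ell^2$.

We may thus assume \eqref{5.3}. Let $K_n$ be the two-sided $p$-periodic matrix whose
parameters with indices $n,\dots,n+p-1$ are those of $J$. All $K_n$ lie in one compact subset
of $\calP$.

For $n>p$, the entries of $\Delta(J)\delta_n$ are fixed polynomials in the parameters with
indices in $[n-p,n+p]$. The same polynomials give $\Delta(K_n)\delta_n$. On this range, the
parameters of $J$ and $K_n$ differ by at most $\veps_{n-p}+\dots+\veps_n$. Hence
\begin{equation}\label{5.4}
\Bigl|\,\|X\delta_n\|-\bigl\|(\Delta(K_n)-S^p-S^{-p})\delta_n\bigr\|\,\Bigr|
\leq C(\veps_{n-p}+\dots+\veps_n).
\end{equation}
Similarly, at index $n+k$ the parameters of $J$ and $K_n$ differ by at most
$\sum_{j=0}^{k-p}\veps_{n+j}$, so
\begin{equation}\label{5.5}
\bigl|d_n(J,\calT)-d_n(K_n,\calT)\bigr|\leq d_n(J,K_n)\leq\sum_{j=0}^\infty e^{-j}\veps_{n+j}.
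\end{equation}
The right sides of \eqref{5.4} and \eqref{5.5} are square summable in $n$. On $p$-periodic
matrices, $d_n$ is comparable to the Euclidean distance, uniformly in $n$. So
Theorem~\ref{T4.1} gives
\[
\bigl\|(\Delta(K_n)-S^p-S^{-p})\delta_n\bigr\|\asymp d_n(K_n,\calT).
\]
It follows that $\sum\|X\delta_n\|^2<\infty$ if and only if $\sum d_n(J,\calT)^2<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
By Theorem~\ref{T3.1} and Lemmas~\ref{L5.1} and~\ref{L5.2}, condition \eqref{1.3} is
equivalent to $Q(J)<\infty$. By \eqref{2.4},
\[
F(x)\asymp\dist(x,\fre)^{3/2}\ \text{ on bounded sets},\qquad
w(x)\asymp\dist(x,\bbR\setminus\fre)^{1/2}\ \text{ on }\fre.
\]
Thus $\tr F(J)<\infty$ if and only if $\sigma_\ess(J)\subset\fre$ and (ii) holds. Since $w\log w$
is bounded and the positive part of $\log\eta'$ is integrable, $H(\eta)<\infty$ if and only if
(iii) holds. Finally, (iii) implies that $\eta'>0$ almost everywhere on $\fre$, so that
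$\fre\subset\sigma_\ess(J)$. Hence $Q(J)<\infty$ is equivalent to (i)--(iii).
\end{proof}

\begin{remark}
Neither Theorem~\ref{T3.1} nor Lemma~\ref{L5.1} uses \eqref{2.4}. So for any periodic $J_0$,
the matrix $X$ is Hilbert--Schmidt if and only if $Q(J)<\infty$. When some gaps are closed,
$w$ has a double zero at each of them, and this equivalence is \cite[Theorem~12.3]{DKS}.
\end{remark}

\end{document}
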